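\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\vv}{\mathrm v}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stability and instability of nonlinear Dirac standing waves on noncompact quantum graphs in the nonrelativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider standing waves of the nonlinear Dirac equation on a finite noncompact metric graph that converge, as the speed of light $c$ tends to infinity, to a positive Schr\"odinger standing wave. We show that the topology of the graph decides whether they inherit its stability. On a tree with at most one terminal vertex, a nondegenerate local energy minimizer gives spectrally stable Dirac waves for all large $c$. Suppose instead that the graph contains a cycle with at least two edges, or a path between two terminal vertices, on which the limit is not constant. For rationally independent edge lengths and all $c$ outside a set of density zero, the Dirac waves then have infinitely many unstable eigenvalues and are orbitally unstable, even when their limit is stable. Loops produce instability for arbitrarily large $c$. For ground states on graphs with a long pendant edge and generic lengths, this gives a complete topological criterion.
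\end{abstract}

\section{Introduction and main results}\label{Sec1}
This paper concerns the stability of standing waves of the nonlinear Dirac equation (NLDE)
\begin{equation}\label{NLD}
i\partial_t\Psi=\mathcal D_c\Psi-|\Psi|^{p-2}\Psi,
\qquad \mathcal D_c=-ic\,\sigma_1\frac{d}{dx}+mc^2\sigma_3,
\end{equation}
on a finite connected noncompact metric graph $\G$ with Kirchhoff-type vertex conditions. The unknown $\Psi(t)$ takes values in $\C^2$, the mass $m>0$ and the exponent $p>2$ are fixed, $c$ is the speed of light, and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
A bound state of frequency $\omega$ is a nonzero $\psi\in\operatorname{dom}(\mathcal D_c)$ such that $e^{-i\omega t}\psi$ solves \eqref{NLD}. In the nonrelativistic regime $c\to\infty$, $mc^2-\omega\to\delta>0$, the limiting problem is the stationary nonlinear Schr\"odinger equation (NLSE) with Kirchhoff conditions,
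\begin{equation}\label{NLS}
-\frac1{2m}q''+\delta q=|q|^{p-2}q\quad\text{on }\G.
\end{equation}

Borrelli, Carlone and Tentarelli \cite{BCT1} established this limit for nonlinearities supported on the compact core. In \cite{BCT2} they proved local well-posedness of \eqref{NLD}, constructed standing waves on star graphs, and named existence on general graphs and stability as the next questions. Existence and well-posedness have since been developed in \cite{CG,GRWY,XY,Y}. Our starting point is the theorem of Gu, Ruzhansky, Wei and Yang \cite[Theorem~1.1]{GRWY}, which for powers $p\ge3$ reads as follows. If $\G$ has a pendant edge of length at least $L_*(m,\delta,p)$, then the NLDE has action ground states for large $c$. Every sequence of them with $c\to\infty$ has a subsequence converging in $H^1$ to $(q,0)^T$, where $q$ is an action ground state of \eqref{NLS}.

For the NLSE, stability is usually obtained from minimality of the energy \cite{GSS,KNP,W}. The Dirac energy is strongly indefinite, and this argument is unavailable. For the Soler model in Euclidean space, the nonrelativistic limit nevertheless predicts the correct answer. Comech, Guan and Gustafson \cite{CGG} proved linear instability for supercritical powers, and Boussa\"id and Comech \cite{BC} proved spectral stability for a range of subcritical powers. We show that on graphs this prediction is right for one class of trees and is typically wrong otherwise.

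Throughout, $I\subset(0,\infty)$ is an unbounded set, and $\psi_c$, $c\in I$, are bound states of frequencies $\omega_c$ such that
\begin{equation}\label{fam}
mc^2-\omega_c\to\delta>0,\qquad
\psi_c\to(q,0)^T\ \text{in }H^1(\G,\C^2)\qquad(c\to\infty),
\end{equation}
where $q$ is a positive solution of \eqref{NLS}. Let $\A_c$ be the linearization at $\psi_c$, defined in \eqref{Ac}. We call $\psi_c$ \emph{spectrally stable} if $\sigma(\A_c)\subset i\R$. We call it \emph{orbitally unstable} if, for some $\epsilon>0$, there are data in $\operatorname{dom}(\mathcal D_c)$ arbitrarily close to $\psi_c$ in $H^1$ whose solutions leave the $\epsilon$-neighborhood of $\{e^{i\theta}\psi_c:\theta\in\R\}$ in $H^1$.

Vertices of degree two are suppressed, and a vertex of degree one is called terminal. A \emph{trap} is a simple cycle with at least two edges, or a simple path joining two terminal vertices. A graph with neither traps nor loops is a tree with at most one terminal vertex. A set $\mathcal N\subset(0,\infty)$ has density zero if $|\mathcal N\cap(0,R)|/R\to0$ as $R\to\infty$.

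\begin{Thm}\label{ThmU}
Let $p>2$ and assume \eqref{fam}. Consider the property
\begin{itemize}
\item[$(U)$] $\A_c$ has eigenvalues $\lambda_j$ with $\Im\lambda_j\to\infty$ and $\Re\lambda_j\to\gamma_c>0$, and $\psi_c$ is orbitally unstable.
\end{itemize}
\begin{itemize}
\item[(a)] Suppose that the lengths of the bounded edges are rationally independent and that $q$ is not constant on some trap. Then $(U)$ holds for every $c\in I$ outside a set of density zero.
\item[(b)] Suppose that $q'(0)\ne q'(\ell)$ on some loop $[0,\ell]$, that $I=[c_0,\infty)$, and that $c\mapsto(\omega_c,\psi_c)\in\R\times H^1$ is continuous. Then $(U)$ holds on an unbounded open set of values of $c$, whatever the edge lengths.
\end{itemize}
\end{Thm}

No assumption is made on the stability of $q$. The proof of (a) gives an explicit nonzero trigonometric polynomial $\Theta$ in the phases $mc\ell_e$ of the edges of the trap. For each $s>0$, property $(U)$ holds with $\gamma_c\ge\kappa_s c^{-5}$, $\kappa_s>0$, for all large $c$ at which $|\Theta|\ge s$.

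For the converse, let $\mathcal H$ be the space of scalar $H^1$ functions that are continuous at the vertices, and put
\[
H_-=-\frac1{2m}\frac{d^2}{dx^2}+\delta-q^{p-2},\qquad
H_+=H_--(p-2)q^{p-2}.
\]
We use the standard condition
\begin{itemize}
\item[$(C)$] there is $\kappa_0>0$ such that $\langle H_+u,u\rangle\ge\kappa_0\|u\|_{H^1}^2$ for all $u\in\mathcal H$ with $\langle u,q\rangle=0$.
\end{itemize}
It says that $q$ is a nondegenerate local minimizer of the energy at fixed mass, and it implies orbital stability of $q$ for the time-dependent NLSE \cite{GSS}.

\begin{Thm}\label{ThmS}
Let $p>2$ and assume \eqref{fam} and $(C)$. If $\G$ is a tree with at most one terminal vertex, then $\psi_c$ is spectrally stable for all sufficiently large $c\in I$, whatever the edge lengths.
\end{Thm}

Together, the two theorems classify the ground states of \cite{GRWY} for long pendants. Let $\G_L$ be obtained by attaching a pendant edge of length $L$ to a fixed finite connected noncompact graph, at a fixed point of it.

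\begin{Cor}\label{CorG}
Let $3\le p<6$, $\delta>0$ and $\omega_c=mc^2-\delta$. There is $L_0$ such that the following holds for every $L\ge L_0$. The Schr\"odinger ground state $q$ on $\G_L$ and, for large $c$, the Dirac ground state $\psi_c$ are unique up to phase, and $q$ satisfies $(C)$. If the lengths of the bounded edges of $\G_L$ are rationally independent, then the following are equivalent:
\begin{itemize}
\item[(i)] $\psi_c$ is spectrally stable for all sufficiently large $c$;
\item[(ii)] $\G_L$ is a tree whose only terminal vertex is the tip of the pendant.
\end{itemize}
If (ii) fails, $\psi_c$ is orbitally unstable for arbitrarily large $c$. If $\G_L$ contains a trap, this is so for all $c$ outside a set of density zero.
\end{Cor}

Thus the ground state on a line with one long pendant is spectrally stable. A second pendant, of any incommensurable length, makes it orbitally unstable for most $c$, although the Schr\"odinger ground state remains stable. Theorem~\ref{ThmS} concerns spectral stability only. We do not decide what happens on a trap for the exceptional values of $c$ or for commensurable lengths.

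The mechanism of the instability is as follows. The standing wave couples a wave of energy $\omega+\Omega$ to a wave of energy $\omega-\Omega$. Since the Dirac dispersion relation is asymptotically linear, this coupling does not vanish as $\Omega\to\infty$. On a trap, the first wave can be confined while the second escapes. The two contribute with opposite signs to a conserved quadratic form, so the loss of the second amplifies the first. Under $(C)$, all unstable eigenvalues have modulus at least of order $c^2$ (Lemma~\ref{Low}). This is why the limiting equation does not detect them.

Several ingredients come from earlier work. The division of graphs into trees with at most one terminal vertex and all others is that of Colin de Verdi\`ere and Truc \cite{CT} for resonances of the linear Laplacian. Lemma~\ref{Res} adapts their unique continuation argument. We use the bond scattering formalism of \cite{KS} and a high-frequency reduction of the kind known for hyperbolic systems \cite{NRL}. The role of independent lengths is familiar from neutral delay equations \cite{HV}. Fermi golden rules appear in \cite{LZ} for linear quantum graphs and in \cite{CPV} for embedded eigenvalues of negative energy. Lakoba \cite{L} analyzed high-wavenumber instabilities in simulations of Gross--Neveu solitons on a periodic domain, which are akin to case (b). The passage to orbital instability follows Henry, Perez and Wreszinski \cite{HPW}.

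Section~\ref{Sec2} describes the profiles and the linearized operator. Theorem~\ref{ThmU} is proved in Section~\ref{Sec3}, Theorem~\ref{ThmS} in Section~\ref{Sec4}, and Corollary~\ref{CorG} in Section~\ref{Sec5}.

\medskip
\textbf{Notation.}
\begin{itemize}
\item We write $\omega=\omega_c$, $M=mc^2$, $K=M+\omega$ and $\delta_c=M-\omega$.
\item $\|\cdot\|_r$ is the $L^r$ norm, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product, linear in its first argument.
\item $\mathcal K$ is the union of the vertices and the bounded edges, and $\mathcal K_R=\{x:d(x,\mathcal K)\le R\}$.
\item $C$ and $\kappa$ are positive constants that may vary. They are independent of $c$, except in Propositions~\ref{Nonlin} and \ref{HF}, where $c$ is fixed.
\end{itemize}

\section{Functional setting and the linearized operator}\label{Sec2}
\subsection{The Dirac operator and the profiles}
Sobolev spaces on $\G$ are direct sums over the edges. Writing a spinor as $(u,iv)^T$ and using $(u,v)^T$ as the unknown turns $\mathcal D_c$ into the real operator
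\[
D=\begin{pmatrix}M&c\,\partial_x\\-c\,\partial_x&-M\end{pmatrix}.
\]
Its domain $Z$ consists of the $(u,v)^T\in H^1$ such that $u\in\mathcal H$ and $\sum_e v_e=0$ at each vertex. In this sum the edges are oriented away from the vertex, and a loop contributes both ends. Reversing an edge changes the sign of $v$. The operator $D$ is self-adjoint, and its graph norm is equivalent to the $H^1$ norm \cite{BCT1,BCT2}.

For any constant $\theta\ne0$, put $X^\pm=u\pm\theta v$. The conditions at a vertex $\vv$ of degree $n_\vv$ are then equivalent to
\begin{equation}\label{scat}
X_e^+=\frac2{n_\vv}\sum_{e'}X^-_{e'}-X^-_e .
\end{equation}
We call $X^+_e$ the outgoing and $X^-_e$ the incoming amplitudes. The map \eqref{scat} is unitary.

\begin{Lem}\label{Prof}
Assume \eqref{fam}. For large $c$, after multiplication by a constant phase, $\psi_c=(f,ih)^T$ with $f>0$ and $h$ real. With $\phi=(f,h)^T$ and $V=|\phi|^{p-2}$,
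\begin{equation}\label{ode}
cf'=-(K+V)h,\qquad ch'=(V-\delta_c)f .
\end{equation}
Moreover, $(f,ch)\to(q,-q'/(2m))$ in $H^1$, and in $C^k$ on each bounded edge for every $k$. Finally, $V(x)\le Ce^{-\kappa d(x,\mathcal K)}$.
\end{Lem}
\begin{proof}
Write $\psi_c=(u,iv)^T$ and $V=|\psi_c|^{p-2}$. The equation gives $v=-cu'/(K+V)$ and shows that $u$ lies in the kernel of the real form
\[
w\mapsto\int_\G\frac{c^2}{K+V}|w'|^2+(\delta_c-V)|w|^2,\qquad w\in\mathcal H .
\]
The coefficients converge uniformly to those of $H_-$. Since $H_-q=0$ and $q>0$, zero is the lowest eigenvalue of $H_-$, and it is simple and isolated. Hence the second min-max value of the form is positive for large $c$. Zero is therefore its lowest eigenvalue and is simple, so $u$ is a multiple of a positive function. This proves the first assertion. The convergence in $H^1$ follows from \eqref{ode}. The convergence in $C^k$ follows by differentiating \eqref{ode}, because $q$ is bounded below on $\mathcal K$.

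The quantity
\begin{equation}\label{first}
\delta_cf^2-Kh^2-\tfrac2p|\phi|^p
\end{equation}
is constant on each edge, hence zero on half-lines. By \eqref{fam}, $|\phi|$ is uniformly small outside a fixed $\mathcal K_R$. There \eqref{first} gives $|h|\le f$ and $Kh^2\ge\delta f^2/2$, so $|f'|\ge\kappa f$ by \eqref{ode}. Since $f$ tends to zero, $f'\le-\kappa f$. The decay estimate follows.
\end{proof}

\subsection{Linearization and orbital instability}
Put $F(z)=|z|^{p-2}z$ and
\[
W=\frac{p-2}2|\phi|^{p-4}\phi\phi^T,\qquad \cL=D-\omega-V-W .
\]
The function $e^{-i\omega t}(\phi+\rho)$ solves the real form of \eqref{NLD} if and only if
\begin{equation}\label{pert}
\partial_t\rho=\A_\R\rho+N(\rho),\qquad \A_\R\rho=-i(\cL\rho-W\bar\rho),
\end{equation}
where $N(\rho)=i\bigl(F(\phi+\rho)-F(\phi)-F'(\phi)\rho\bigr)$. The complexification of the real-linear operator $\A_\R$ is
\begin{equation}\label{Ac}
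\A_c(a,b)=\bigl(-i(\cL a-Wb),\ i(\cL b-Wa)\bigr),\qquad (a,b)\in Z\times Z .
\end{equation}
With $\Omega=i\lambda$, the equation $\A_c(a,b)=\lambda(a,b)$ reads
\begin{equation}\label{eig}
(\cL-\Omega)a=Wb,\qquad(\cL+\Omega)b=Wa .
\end{equation}
Since $V$ and $W$ are bounded and vanish at infinity, $\A_c$ is a bounded, relatively compact perturbation of a skew-adjoint operator. By the analytic Fredholm theorem, its spectrum outside $i\R$ consists of eigenvalues.

\begin{Pro}\label{Nonlin}
If $\A_c$ has an eigenvalue with positive real part, then $\psi_c$ is orbitally unstable.
\end{Pro}
\begin{proof}
By \cite[Theorem~1.1]{BCT2}, data in $Z$ give a unique solution in $C([0,T],Z)\cap C^1([0,T],L^2)$, which continues as long as its $Z$ norm stays bounded. In this proof $\|\cdot\|$ is the $Z$ norm and $s=\min\{1,p-2\}$. While $\|\rho\|\le1$, the H\"older continuity of $F'$ and the embedding $Z\subset L^\infty$ give
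\[
\|N(\rho)\|_2+\|\partial_tN(\rho)\|_2\le C\|\rho\|^{1+s}.
\]
Writing $N(t)=N(\rho(t))$, we have
\[
\A_\R\int_0^te^{(t-\tau)\A_\R}N(\tau)\,d\tau
=e^{t\A_\R}N(0)-N(t)+\int_0^te^{(t-\tau)\A_\R}\partial_\tau N(\tau)\,d\tau .
\]
Duhamel's formula and a continuity argument show that the time-one map $\mathcal S$ of \eqref{pert} is defined near $0\in Z$ and satisfies
\begin{equation}\label{timeone}
\|\mathcal S\rho-\mathcal U\rho\|\le C\|\rho\|^{1+s},\qquad \mathcal U=e^{\A_\R}.
\end{equation}

The spectral radius $r$ of $\mathcal U$ on $Z$ exceeds one. Fix $r_1\in(r,r^{1+s})$, so that $\|\mathcal U^j\|\le Cr_1^j$. A spectral value of modulus $r$ is an approximate eigenvalue. Taking the real or imaginary part of an approximate eigenvector, we find for each $n$ a vector $\xi\in Z$ with
\[
\|\mathcal U^j\xi\|\le2r^j\quad(0\le j\le n),\qquad
\|(\mathcal U-1)\mathcal U^n\xi\|\ge\tfrac14(r-1)r^n .
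\]
Let $\rho_0=\eta r^{-n}\xi$ and $\rho_j=\mathcal S^j\rho_0$. Use \eqref{timeone} in the identity
\[
\rho_j-\mathcal U^j\rho_0=\sum_{k<j}\mathcal U^{j-1-k}(\mathcal S\rho_k-\mathcal U\rho_k).
\]
For $\eta>0$ small, independently of $n$, induction gives
\[
\|\rho_j\|\le3\eta r^{j-n},\qquad
\|\rho_j-\mathcal U^j\rho_0\|\le C(\eta r^{j-n})^{1+s}\qquad(j\le n).
\]
In particular, $\|(\mathcal U-1)\rho_n\|\ge(r-1)\eta/8$. Suppose that $\|\phi+\rho_n-e^{i\theta}\phi\|\le\eta^2$ for some $|\theta|\le\pi$. Then $\theta=O(\eta)$ and $\rho_n=i\theta\phi+O(\eta^2)$. Since $\mathcal U(i\phi)=i\phi$, we get $\|(\mathcal U-1)\rho_n\|=O(\eta^2)$, which is impossible for small $\eta$. Fix such an $\eta$ and let $n\to\infty$. The data $\rho_0$ tend to zero, while the solutions reach distance $\eta^2$ from the orbit.
\end{proof}

\section{High-frequency instability}\label{Sec3}
We first reduce the eigenvalue problem at high frequency to a finite matrix. We then expand this matrix as $c\to\infty$ and show that it has an amplified mode.

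\subsection{Reduction to a bond matrix}
For $a=(a_1,a_2)^T$ and $b=(b_1,b_2)^T$, put
\[
X^\pm=(a_1\pm ia_2,\ b_1\mp ib_2)^T,\qquad
\alpha=\omega+\frac{p+2}4V,\qquad
\beta_\pm=\frac{p-2}4|\phi|^{p-4}(f\pm ih)^2 .
\]
The vertex conditions are \eqref{scat}, and reversing an edge exchanges the two signs. Direct calculation gives
\begin{align*}
(Da)_1\pm i(Da)_2&=\mp ic(a_1\pm ia_2)'+M(a_1\mp ia_2),\\
(Wa)_1\pm i(Wa)_2&=\tfrac{p-2}4V(a_1\pm ia_2)+\beta_\pm(a_1\mp ia_2).
\end{align*}
Hence \eqref{eig} becomes
\begin{equation}\label{chiral}
\pm c(X^\pm)'=(-\lambda+\mathcal M_\pm)X^\pm+\mathcal C_\pm X^\mp,\qquad
\mathcal M_\pm=i\begin{pmatrix}\alpha&\beta_\pm\\-\overline{\beta_\pm}&-\alpha\end{pmatrix}.
\end{equation}
The matrices $\mathcal C_\pm$ do not depend on $\lambda$. For fixed $c$ they are bounded and Lipschitz on every edge, since $|\phi'|\le C|\phi|$.

A \emph{bond} $\be$ is a bounded edge $e$ with an orientation, and $\bar\be$ is the reversed bond. Let $T_\be$ be the solution operator of $cX'=\mathcal M_+X$ from the beginning of $\be$ to its end. The matrix $\mathcal M_+$ is traceless, $\sigma_3\mathcal M_+$ is skew-Hermitian, and $\mathcal M_-=-\overline{\mathcal M_+}$. Consequently,
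\begin{equation}\label{su}
T_\be\in SU(1,1),\qquad T_{\bar\be}=\overline{T_\be^{-1}} .
\end{equation}
For a family $y=(y_\be)$ of scalars or vectors, set
\[
(Sy)_\be=\frac2{n_\vv}\sum_{\be'\text{ ending at }\vv}y_{\be'}-y_{\bar\be},
\]
where $\vv$ is the initial vertex of $\be$ and $n_\vv$ also counts the half-lines. This is \eqref{scat} with no wave arriving from the half-lines. Given one complex number $z_e$ for each bounded edge, define
\[
\mathbb B(z)=S\operatorname{diag}(z_eT_\be),\qquad P(z)=\det\bigl(1-\mathbb B(z)\bigr).
\]
Then $P$ is a polynomial with $P(0)=1$.

\begin{Pro}\label{HF}
Fix $c$ and $\gamma>0$. Assume one of the following:
\begin{itemize}
\item[(i)] the lengths $\ell_e$ are rationally independent, and $P$ has a zero with $|z_e|\le e^{-\gamma\ell_e/c}$ for all $e$;
\item[(ii)] for some edge $e$, $P$ vanishes on a hyperplane $\{z_e=z_0\}$ with $|z_0|=e^{-\gamma\ell_e/c}$.
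\end{itemize}
Then $\A_c$ has eigenvalues $\lambda_j$ with $\Im\lambda_j\to\infty$ and $\Re\lambda_j\to\gamma_*\ge\gamma$.
\end{Pro}
\begin{proof}
Put $z(\lambda)=(e^{-\lambda\ell_e/c})_e$. We first find $\gamma_*\ge\gamma$ and $t_j\to\infty$ such that
\begin{equation}\label{phases}
e^{-it_j\ell_e/c}\to\vartheta_e\ \text{ for all }e,\qquad
P\bigl((\vartheta_ee^{-\gamma_*\ell_e/c})_e\bigr)=0 .
\end{equation}
In case (ii), take $\gamma_*=\gamma$, choose $t_j$ with $z_e(\gamma+it_j)=z_0$, and pass to a subsequence. In case (i), let $\gamma_*$ be the largest number such that $P$ has a zero in the closed polydisc with radii $e^{-\gamma_*\ell_e/c}$. Then $1/P$ is holomorphic in the open polydisc. If $P$ had no zero on the distinguished boundary, the maximum principle on slightly smaller polydiscs would make $1/P$ bounded in the open polydisc. This is impossible, so such a zero exists, and Kronecker's theorem gives \eqref{phases}.

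Now let $\gamma_*/2\le\Re\lambda\le2\gamma_*$ and let $|\lambda|$ be large. The substitution $X^\pm=Y^\pm+(2\lambda)^{-1}\mathcal C_\pm Y^\mp$ transforms \eqref{chiral} into
\[
\pm c(Y^\pm)'=(-\lambda+\mathcal M_\pm)Y^\pm+O(|\lambda|^{-1})(Y^+,Y^-).
\]
The error coefficient is uniform in $x$ and holomorphic in $\lambda$. Since $\mathcal M_\pm-i\omega\sigma_3$ is integrable, the fundamental matrices of $\pm cY'=\mathcal M_\pm Y$ and their inverses are bounded on every edge. Integrate the equation for $Y^+$ forward from $0$, and the equation for $Y^-$ backward from $\ell_e$ or from infinity. The kernels are bounded by $Ce^{-\gamma_*|x-y|/(2c)}$, so the integral equations are solved by a Neumann series in $L^2\cap L^\infty$.

We obtain $H^1$ solutions of \eqref{chiral} on all edges, holomorphic in $\lambda$, with arbitrary outgoing amplitudes $x$ at the edge ends. The incoming amplitude at the end of a bond $\be$ is $z_e(\lambda)T_\be x_\be+O(|x|/|\lambda|)$. The incoming amplitude on a half-line is $O(|x|/|\lambda|)$. The conditions \eqref{scat} thus form a square linear system for $x$. In its leading part, the columns belonging to half-lines are those of the identity. Its determinant is therefore a holomorphic function
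\[
\mathcal E(\lambda)=P(z(\lambda))+O(|\lambda|^{-1}),
\]
and every zero of $\mathcal E$ is an eigenvalue of $\A_c$.

By \eqref{phases}, $\mathcal E(\lambda+it_j)$ converges uniformly near $\lambda=\gamma_*$ to $P((\vartheta_ee^{-\lambda\ell_e/c})_e)$. This entire function vanishes at $\gamma_*$. It is not identically zero, since it tends to one as $\Re\lambda\to\infty$. Hurwitz's theorem completes the proof.
\end{proof}

\subsection{Transfer matrices in the nonrelativistic limit}
Put $\varepsilon=c^{-3}$. In the coordinate of a bond $\be$, define
\begin{equation}\label{chi}
\chi_\be=\frac{p(p-2)}{16m^2}\,q^{p-3}q',\qquad
b_\be(\varphi)=i\bigl(\chi_\be(0)e^{-i\varphi}-\chi_\be(\ell_e)e^{i\varphi}\bigr).
\end{equation}
For real $\varphi$ we have $b_{\bar\be}(\varphi)=-\overline{b_\be(\varphi)}$.

\begin{Lem}\label{WKB}
For large $c$ there are real matrices $G_\vv\in SU(1,1)$ such that, for every bond $\be$ from $\vv$ to $\vv'$,
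\[
\widehat T_\be:=G_{\vv'}^{-1}T_\be G_\vv
=\begin{pmatrix}A_e&\overline{B_\be}\\B_\be&\overline{A_e}\end{pmatrix},
\qquad A_e=\sqrt{1+|B_\be|^2}\,e^{i\varphi_e},
\]
where $A_e$ does not depend on the orientation and
\[
\varphi_e=mc\ell_e+o(1),\qquad B_\be=\varepsilon\,b_\be(\varphi_e)+o(\varepsilon).
\]
Replacing every $T_\be$ by $\widehat T_\be$ does not change $P$.
\end{Lem}
\begin{proof}
Write $\beta=\beta_+$. The ratio $w$ of the two components of a solution of $cX'=\mathcal M_+X$ satisfies
\begin{equation}\label{ric}
cw'=2i\alpha w+i\beta+i\bar\beta w^2 .
\end{equation}
Set $w_0=-\beta/(2\alpha)$ and $w_{j+1}=cw_j'/(2i\alpha)$. By Lemma~\ref{Prof}, $\beta$ and $\alpha-mc^2$ are bounded in every $C^k$ on the edge, so $w_j=O(c^{-2-j})$ in every $C^k$. The function $w_0+w_1+w_2$ solves \eqref{ric} up to an error $O(c^{-3})$.

Let $w$ be the exact solution with the same initial value. Conservation of $X^*\sigma_3X$ gives $|w|<1$. Since $\alpha$ is real, Gronwall's inequality gives $w=w_0+w_1+O(c^{-4})$. Using $ch\to-q'/(2m)$ and $\beta=\frac{p-2}4(f^{p-2}+2if^{p-3}h)+O(c^{-2})$, we find
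\begin{align*}
w_0&=\varsigma+i\varepsilon\frac{p-2}{8m^2}q^{p-3}q'+o(\varepsilon),
\qquad \varsigma:=-\frac{p-2}{8mc^2}f^{p-2},\\
w_1&=i\varepsilon\frac{(p-2)^2}{16m^2}q^{p-3}q'+o(\varepsilon).
\end{align*}
Thus $w=\varsigma+i\varepsilon\chi_\be+o(\varepsilon)$, where $\varsigma$ is real and continuous at the vertices.

Put
\[
G(w)=\frac1{\sqrt{1-|w|^2}}\begin{pmatrix}1&w\\\bar w&1\end{pmatrix},\qquad
\varphi(x)=\frac1c\int_0^x\bigl(\alpha+\Re(\bar\beta w)\bigr).
\]
By \eqref{ric}, the columns of $G(w(x))e^{i\varphi(x)\sigma_3}$ solve $cX'=\mathcal M_+X$. Hence
\[
T_\be=G(w(\ell_e))\,e^{i\varphi(\ell_e)\sigma_3}\,G(w(0))^{-1},\qquad
\varphi(\ell_e)=mc\ell_e+O(c^{-1}).
\]
Take $G_\vv=G(\varsigma(\vv))$. We have
\[
G(\varsigma)^{-1}G(w)=1+\varepsilon\chi_\be\begin{pmatrix}0&i\\-i&0\end{pmatrix}+o(\varepsilon).
\]
Multiplying out gives the stated expansions, with $\varphi_e$ the argument of $A_e$ closest to $mc\ell_e$. Since the $G_\vv$ are real, \eqref{su} also holds for $\widehat T_\be$, and this shows that $A_e$ is independent of the orientation. Finally, $S$ only combines amplitudes at a common vertex. The replacement therefore conjugates $\mathbb B(z)$ by a block diagonal matrix.
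\end{proof}

\subsection{Amplification on traps and loops}
For a bond $\be$ and $\sin2\varphi\ne0$, put
\begin{equation}\label{tau}
\tau_\be(\varphi)=\frac{\chi_\be(0)-\chi_\be(\ell_e)\cos2\varphi}{\sin2\varphi}.
\end{equation}

\begin{Lem}\label{Gain}
Let $\Gamma$ be a trap. Let $c\to\infty$ along a sequence such that $mc\ell_e\to\varphi_e^*$ modulo $2\pi$ and $\sin2\varphi_e^*\ne0$ for every edge $e$ of $\Gamma$. Suppose that $\tau_\be(\varphi_e^*)\ne\tau_{\be'}(\varphi_{e'}^*)$ for two bonds of $\Gamma$ ending at the same vertex. Then there is $\kappa>0$ such that, for large $c$ in the sequence, $P$ has a zero with $\max_e|z_e|\le1-\kappa c^{-6}$.
\end{Lem}
\begin{proof}
We set $z_e=0$ outside $\Gamma$ and restrict all matrices to the bonds of $\Gamma$. Since $\G$ is connected and noncompact, no edge has two terminal ends. Every nonterminal vertex $\vv$ of $\Gamma$ has $n_\vv\ge3$, and exactly two bonds $\be,\be'$ of $\Gamma$ end there. For scalar $y$, a calculation at each vertex gives
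\begin{equation}\label{leak}
\Lambda(y):=|y|^2-|Sy|^2=\sum_{\vv\text{ nonterminal}}\frac{4(n_\vv-2)}{n_\vv^2}\,|y_\be+y_{\be'}|^2 .
\end{equation}
If $\Lambda(y)=0$, then $(Sy)_\be=r_\be y_{\bar\be}$, where $r_\be=1$ if $\be$ starts at a terminal vertex and $r_\be=-1$ otherwise. Put $\zeta_e=i$ if $e$ has a terminal end and $\zeta_e=1$ otherwise, so that $\zeta_e^2=r_\be r_{\bar\be}$.

Let $\mathbb B$ be the matrix $\mathbb B(z)$, formed with $\widehat T_\be$, at $z_e=\zeta_ee^{-i\varphi_e}$. It suffices to find an eigenvalue $\mu$ of $\mathbb B$ with $|\mu|^2\ge1+\kappa\varepsilon^2$, for then $P(z/\mu)=0$. Split the amplitudes into their first and second components, $x=(x_a,x_b)$. By Lemma~\ref{WKB},
\begin{equation}\label{block}
\mathbb B=\begin{pmatrix}
S\zeta+O(\varepsilon^2)&O(\varepsilon)\\
\varepsilon S\zeta e^{-i\varphi^*}b+o(\varepsilon)&S\zeta e^{-2i\varphi^*}+o(1)
\end{pmatrix}.
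\end{equation}
Here $\zeta$, $\varphi^*$ and $b$ are the diagonal matrices with entries $\zeta_e$, $\varphi_e^*$ and $b_\be=b_\be(\varphi_e^*)$.

\emph{Step 1: the diagonal blocks.} Suppose that $x=S\zeta x$, and put $y=\zeta x$. Then $\Lambda(y)=0$, so
\begin{equation}\label{mode}
y_\be=\zeta_er_\be y_{\bar\be}\ \text{ on each bond},\qquad
y_\be+y_{\be'}=0\ \text{ at each nonterminal vertex}.
\end{equation}
Conversely, \eqref{mode} implies $x=S\zeta x$. The two relations on an edge are equivalent, by the choice of $\zeta_e$. On a path, \eqref{mode} therefore has a one-dimensional space of solutions. The same is true on a cycle, where a solution equals $1$ on the bonds of one orientation and $-1$ on the others. Fix a nonzero solution $y^0=\zeta x^0$; none of its entries vanishes. Since $S\zeta$ is a contraction, its eigenvalue $1$ is algebraically simple.

The same argument applied to $x=S\zeta e^{-2i\varphi^*}x$ gives $y_\be=e^{-4i\varphi_e^*}y_\be$ for $y=\zeta e^{-2i\varphi^*}x$. Thus $1$ is not an eigenvalue of $S\zeta e^{-2i\varphi^*}$.

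\emph{Step 2: the balance identity.} By Step~1, $\mathbb B$ has an eigenvalue $\mu\to1$ with an eigenvector $(x_a,x_b)\to(x^0,0)$. Normalize it so that the spectral projection of $x_a$ onto $\ker(S\zeta-1)$ equals $x^0$. The second row of \eqref{block} gives $x_b=\varepsilon x^1+o(\varepsilon)$, where
\begin{equation}\label{resp}
x^1=Sy^1,\qquad y^1=\zeta e^{-2i\varphi^*}x^1+e^{-i\varphi^*}b\,y^0 .
\end{equation}
The first row then gives $(S\zeta-\mu)x_a=O(\varepsilon^2)$, whence $x_a=x^0+O(\varepsilon^2)$. The incoming amplitudes $y_\be=z_e\widehat T_\be x_\be$ satisfy
\[
y_a=y^0+O(\varepsilon^2),\qquad y_b=\varepsilon y^1+o(\varepsilon).
\]
Since $|z_e|=1$ and $\widehat T_\be\in SU(1,1)$, we have $|y_a|^2-|y_b|^2=|x_a|^2-|x_b|^2$. Together with $\mu x=Sy$, this yields the exact identity
\[
(|\mu|^2-1)\bigl(|x_a|^2-|x_b|^2\bigr)=\Lambda(y_b)-\Lambda(y_a).
\]
By \eqref{leak} and \eqref{mode}, $\Lambda(y_a)=O(\varepsilon^4)$. Therefore
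\begin{equation}\label{fgr}
|\mu|^2=1+\varepsilon^2\frac{\Lambda(y^1)}{|x^0|^2}+o(\varepsilon^2).
\end{equation}

\emph{Step 3: positivity of $\Lambda(y^1)$.} Suppose that $\Lambda(y^1)=0$, so that $x^1_\be=r_\be y^1_{\bar\be}$. Put $t_\be=y^1_\be/y^0_\be$. By \eqref{mode} and \eqref{resp},
\[
t_\be=e^{-2i\varphi_e^*}t_{\bar\be}+e^{-i\varphi_e^*}b_\be .
\]
Combining this with the same equation for $\bar\be$, and using $b_{\bar\be}=-\overline{b_\be}$, we obtain
\[
t_\be=\frac{\Im(e^{i\varphi_e^*}b_\be)}{\sin2\varphi_e^*}=\tau_\be(\varphi_e^*).
\]
At each nonterminal vertex, both $y^0_\be+y^0_{\be'}$ and $y^1_\be+y^1_{\be'}$ vanish. Hence $t_\be=t_{\be'}$, contrary to the hypothesis. So $\Lambda(y^1)>0$, and \eqref{fgr} proves the lemma.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{ThmU}.}
By Proposition~\ref{Nonlin}, only the eigenvalues have to be found.

(a) Let $\Gamma$ be a trap on which $q$ is not constant. Suppose that $q'$ vanishes at both ends of every edge of $\Gamma$. Then $q$ is, along $\Gamma$, a single nonconstant periodic solution of the autonomous equation \eqref{NLS}, and each $\ell_e$ is an integer multiple of its half-period. Since $\Gamma$ has at least two edges, this contradicts rational independence.

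Hence there is a bond $\be$ of $\Gamma$, ending at a nonterminal vertex, with $(\chi_\be(0),\chi_\be(\ell_e))\ne(0,0)$. Let $\be'$ be the other bond of $\Gamma$ ending there. It lies on an edge $e'\ne e$. Define
\[
\Theta(\varphi)=\bigl(\tau_\be(\varphi_e)-\tau_{\be'}(\varphi_{e'})\bigr)\prod_{e''\subset\Gamma}\sin2\varphi_{e''}.
\]
This is a trigonometric polynomial. It is nonzero, because $\tau_\be$ is a nonzero odd function of $\varphi_e$, whereas $\tau_{\be'}$ does not depend on $\varphi_e$. Write $\Theta_c=\Theta((mc\ell_e)_e)$.

For every $s>0$ there are $c_s,\kappa>0$ such that $P$ has a zero with $\max_e|z_e|\le1-\kappa c^{-6}$ whenever $c\in I$, $c\ge c_s$ and $|\Theta_c|\ge s$. Otherwise, a sequence of counterexamples with $c\to\infty$ and $\kappa\to0$ would have a subsequence with convergent phases, contradicting Lemma~\ref{Gain}. For these $c$, Proposition~\ref{HF}(i) applies with $\gamma=\kappa c^{-5}/\max_e\ell_e$. Thus $(U)$ holds for all $c\in I$ outside
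\[
\mathcal N=\bigcap_{j\ge1}\bigl((0,c_{1/j})\cup\{c:|\Theta_c|<1/j\}\bigr).
\]
The flow $c\mapsto(mc\ell_e)_e$ is equidistributed on the torus. The upper density of $\mathcal N$ is therefore at most the normalized measure of $\{|\Theta|\le1/j\}$, for every $j$. These measures tend to zero.

(b) On the loop $e$ we have $f(0)=f(\ell)$. The first integral \eqref{first} is strictly decreasing in $h^2$, so $h(\ell)=\pm h(0)$. For large $c$, Lemma~\ref{Prof} excludes the plus sign. Uniqueness for \eqref{ode} now shows that $\phi$ is invariant under reversal of the loop. Hence $T_{\bar\be}=T_\be$.

The phase $\varphi_e=mc\ell+o(1)$ is continuous for large $c$, so it belongs to $\pi\mathbb Z$ along some sequence $c\to\infty$. Along this sequence,
\[
|B_\be|=\varepsilon|\chi_\be(0)-\chi_\be(\ell)|+o(\varepsilon)>0,\qquad
|\operatorname{tr}T_\be|=2\sqrt{1+|B_\be|^2}>2 .
\]
The inequality $|\operatorname{tr}T_\be|>2$ thus holds on an unbounded open set of values of $c$. For such $c$ there are $\xi\ne0$ and $0<|z_0|<1$ with $z_0T_\be\xi=\xi$. Put $x_\be=\xi$, $x_{\bar\be}=-\xi$, and $x=0$ on all other bonds. Then $\mathbb B(z)x=x$ whenever $z_e=z_0$, and Proposition~\ref{HF}(ii) applies.\hfill$\square$

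\section{Spectral stability on trees}\label{Sec4}
We exclude unstable eigenvalues in three regions. Condition $(C)$ handles $|\lambda|\le\epsilon_0c^2$, and a resolvent estimate handles larger $\lambda$ away from $\pm iK$. Near $\pm iK$ we use the fact that the potential is repulsive for waves of negative energy.

\subsection{Low frequencies}
The following lemma holds on every graph.

\begin{Lem}\label{Low}
Assume \eqref{fam} and $(C)$. There is $\epsilon_0>0$ such that, for large $c$, the operator $\A_c$ has no eigenvalue with $\Re\lambda\ne0$ and $|\lambda|\le\epsilon_0c^2$.
\end{Lem}
\begin{proof}
Let $(a,b)$ solve \eqref{eig} with such a $\lambda$. Put $\cL_\pm=\cL\mp W$ and $\rho_1=a+b$, and write $-i(a-b)=\rho_2+t\phi$ with $\rho_2\perp\phi$. Since $\cL_-\phi=0$,
\begin{equation}\label{lpm}
\cL_-\rho_2=\lambda\rho_1,\qquad \cL_+\rho_1=-\lambda\rho_2-\lambda t\phi .
\end{equation}
Pairing with $\phi$ gives $\rho_1\perp\phi$ and $\lambda t\|\phi\|_2^2=2\langle\rho_1,W\phi\rangle$. In particular, $|\lambda t|\le C\|\rho_1\|_2$. The real number $\langle\cL_+\rho_1,\rho_1\rangle+\langle\cL_-\rho_2,\rho_2\rangle$ equals $2i\lambda\Im\langle\rho_1,\rho_2\rangle$. As $\Re\lambda\ne0$, it follows that
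\begin{equation}\label{krein}
\langle\cL_+\rho_1,\rho_1\rangle+\langle\cL_-\rho_2,\rho_2\rangle=0 .
\end{equation}

Write $\rho_j=(u_j,v_j)^T$ and $w_j=v_j+(c/K)u_j'$, and let $u,v,w$ denote the corresponding pairs. The lower component of $(D-\omega)\rho_j$ is $-Kw_j$. Hence \eqref{lpm} gives
\[
K\|w\|_2\le(\epsilon_0c^2+C)\|v\|_2+C\|u\|_2,\qquad
\|v\|_2\le\|w\|_2+Cc^{-1}\|u'\|_2 .
\]
For $\epsilon_0<m/4$ and large $c$, we conclude that
\[
\|v\|_2\le Cc^{-1}\|u\|_{H^1},\qquad
K\|w\|_2^2\le C(\epsilon_0+c^{-1})^2\|u\|_{H^1}^2 .
\]
Integration by parts gives
\[
\langle(D-\omega)\rho_j,\rho_j\rangle=\frac{c^2}K\|u_j'\|_2^2+\delta_c\|u_j\|_2^2-K\|w_j\|_2^2 .
\]
Uniformly on $\G$, $V\to q^{p-2}$ and $2W\to(p-2)q^{p-2}\operatorname{diag}(1,0)$. Thus \eqref{krein} implies
\[
\langle H_+u_1,u_1\rangle+\langle H_-u_2,u_2\rangle\le\bigl(C\epsilon_0^2+o(1)\bigr)\|u\|_{H^1}^2 .
\]
On the other hand, $\rho_j\perp\phi$ gives $\langle u_j,q\rangle=o(1)\|u\|_{H^1}$. By $(C)$ and $H_-\ge H_+$, the left side is at least $(\kappa_0-o(1))\|u\|_{H^1}^2$. For small $\epsilon_0$ and large $c$, this forces $u=0$. Then $v=0$ and $t=0$, so $a=b=0$.
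\end{proof}

\subsection{A resolvent estimate and the negative threshold}
From now on $\G$ is a tree with at most one terminal vertex. Root it at that vertex, or at any vertex if there is none. Every other vertex has one parent edge and at least one child edge. If both components of a pair satisfying the vertex conditions vanish at such a vertex on all child edges, they also vanish there on the parent edge. Starting from the half-lines, this propagates vanishing toward the root. We call this argument \emph{pruning}.

\begin{Lem}\label{Res}
There is $C$, depending only on $\G$ and $m$, such that for all $c>0$, $E\in\C\setminus\R$ and $g\in L^1\cap L^2$,
\[
\|(D-E)^{-1}g\|_\infty\le C\Bigl(c^{-1}+\operatorname{dist}(E,\{M,-M\})^{-1/2}\Bigr)\|g\|_1 .
\]
\end{Lem}
\begin{proof}
We first show that the scalar bond matrix $1-S\operatorname{diag}(z_e)$ is invertible whenever all $|z_e|\le1$. Let $x$ be in its kernel. By unitarity of \eqref{scat}, the outgoing amplitudes on the half-lines vanish, and $|z_e|=1$ on every edge carrying a nonzero amplitude. Thus, if both amplitudes vanish at one end of an edge, they vanish at the other end. Pruning gives $x=0$. By compactness of the closed polydisc, the inverses are uniformly bounded.

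Let $(D-E)(u,v)^T=g$. Choose $k$ with $c^2k^2=E^2-M^2$ and $\Im k>0$. Put $\theta=i(E+M)/(ck)$ and $X^\pm=u\pm\theta v$. Then
\[
(X^\pm)'=\pm ikX^\pm+c^{-1}(-g_2\pm\theta g_1).
\]
Integrate the equation for $X^+$ forward, and the equation for $X^-$ backward from $\ell_e$ or from infinity. All exponential factors have modulus at most one. By \eqref{scat}, the outgoing bond amplitudes satisfy
\[
\bigl|(1-S\operatorname{diag}(e^{ik\ell_e}))x\bigr|\le Cc^{-1}(1+|\theta|)\|g\|_1 .
\]
Hence $\|X^\pm\|_\infty\le Cc^{-1}(1+|\theta|)\|g\|_1$, and
\[
\|u\|_\infty+\|v\|_\infty\le Cc^{-1}(|\theta|+|\theta|^{-1})\|g\|_1 .
\]
It remains to note that $|\theta|^2=|E+M|/|E-M|$, so $|\theta|^{\pm2}\le1+2mc^2/\operatorname{dist}(E,\{M,-M\})$.
\end{proof}

\begin{Lem}\label{Thr}
Let $k\in\C$ with $\Im k\ge0$. Let $v$ be bounded and solve
\[
-v''+2mq^{p-2}v=k^2v
\]
on each edge, and let $(v',v)$ satisfy the vertex conditions of $Z$. If $v'-ikv$ decays exponentially on each half-line, then $v=0$.
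\end{Lem}
\begin{proof}
The vertex terms in Green's formula vanish. As $R\to\infty$, we therefore have
\begin{equation}\label{green}
\int_{\mathcal K_R}|v'|^2+(2mq^{p-2}-k^2)|v|^2=ik\sum_{e\text{ half-line}}|v_e(R)|^2+o(1).
\end{equation}
If $k=0$, this gives $v=0$, because $q>0$. If $\Im k>0$, then $v$ decays exponentially, and
\[
k^2\|v\|_2^2=\int_\G|v'|^2+2mq^{p-2}|v|^2 .
\]
Since $k^2\notin(0,\infty)$, again $v=0$.

If $k$ is real and nonzero, the imaginary part of \eqref{green} shows that $v\to0$, and hence $v'\to0$, on each half-line. There the function $e_k=|v'|^2+k^2|v|^2$ satisfies $|e_k'|\le Cq^{p-2}e_k$, and $q^{p-2}$ is integrable. Gronwall's inequality gives $v=0$ on the half-lines. Pruning and uniqueness for the Cauchy problem give $v=0$ on $\G$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{ThmS}.}
Suppose that \eqref{eig} has nonzero solutions with $\Omega\notin\R$ along a sequence $c\to\infty$. By Lemma~\ref{Low}, $|\Omega|\ge\epsilon_0c^2$. By the symmetry $(a,b,\Omega)\mapsto(b,a,-\Omega)$, we may assume that $\Re\Omega\ge0$. Put $\eta=\Omega-K$. The equations are
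\[
(D-\omega-\Omega)a=(V+W)a+Wb,\qquad
(D+M+\eta)b=g:=(V+W)b+Wa .
\]
Lemma~\ref{Prof} gives $|V|+|W|\le Ce^{-\kappa d(x,\mathcal K)}$. The distances from $\omega+\Omega$ to $\pm M$, and from $-M-\eta$ to $M$, are at least $\epsilon_0c^2/2$. Lemma~\ref{Res} therefore yields, for large $c$,
\[
\|a\|_\infty\le Cc^{-1}\|b\|_\infty,\qquad
\|b\|_\infty\le C(c^{-1}+|\eta|^{-1/2})\|b\|_\infty .
\]
Hence $b\ne0$ and $\eta$ is bounded. Normalize $\|b\|_\infty=1$, so that $|g|\le Ce^{-\kappa d(x,\mathcal K)}$.

Write $b=(u/c,v)^T$ and $\varrho=(2M+\eta)/c^2$, so that $\varrho\to2m$. Then
\begin{equation}\label{resc}
v'=-\varrho u+g_1/c,\qquad u'=\eta v-g_2,
\end{equation}
and $g_2-q^{p-2}v\to0$ uniformly. Choose $k$ with $k^2=\varrho\eta$ and $\Im k>0$. This is possible because $c^2\varrho\eta=(M+\eta)^2-M^2\notin[0,\infty)$.

On a half-line, $y=\varrho u+ikv$ belongs to $L^2$ and satisfies $y'=-iky+O(e^{-\kappa x})$. Integration from infinity gives $|y|\le Ce^{-\kappa x}$. Consequently $u$ is uniformly bounded on the half-lines, and
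\begin{equation}\label{out}
|v'-ikv|\le Ce^{-\kappa x},\qquad
\sup_{x\ge R}|v(x)|\le|v(R)|+Ce^{-\kappa R}.
\end{equation}
Since $u$ is continuous on $\G$ and $u'$ is uniformly bounded, $u$ is uniformly bounded on all of $\G$. It follows that $\|v\|_\infty\to1$. By \eqref{out}, $\sup_{\mathcal K_R}|v|\ge1/2$ for some fixed $R$ and all large $c$.

By \eqref{resc} and the Arzel\`a--Ascoli theorem, a subsequence of $(u,v)$ converges locally uniformly. We may assume that $\eta$ and $k$ converge as well. The limits satisfy
\[
v'=-2mu,\qquad u'=(\eta-q^{p-2})v,\qquad k^2=2m\eta,\qquad\Im k\ge0,
\]
together with the vertex conditions and \eqref{out}. The limit $v$ is bounded and nonzero, which contradicts Lemma~\ref{Thr}.\hfill$\square$

\section{Ground states on graphs with a long pendant}\label{Sec5}
Let $3\le p<6$ and put $\|w\|_*^2=\frac1{2m}\|w'\|_2^2+\delta\|w\|_2^2$. The action ground states of \eqref{NLS} are the solutions that minimize $\|w\|_*/\|w\|_p$ on $\mathcal H\setminus\{0\}$. They are positive up to a constant phase, and they exist on $\G_L$ for large $L$ by \cite[Theorem~1.1]{GRWY}. Every solution satisfies $\|w\|_*^2=\|w\|_p^p$, so its quotient equals $\|w\|_p^{(p-2)/2}$.

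Let $q_0$ be the positive even solution on $\R$. Its restriction minimizes the quotient on $\R_+$. We use Weinstein's result \cite[Proposition~2.9]{W}: for $2<p<6$, the form of the operator $H_+$ associated with $q_0$ is positive on nonzero even functions orthogonal to $q_0$.

\begin{Lem}\label{Pend}
For all large $L$, the positive ground state $q_L$ on $\G_L$ is unique and satisfies $(C)$. Moreover, $q_L^{p-2}<\delta$ outside the pendant and at its attachment vertex.
\end{Lem}
\begin{proof}
Parametrize the pendant by $[0,L]$, starting from its tip, and put $\mu_0=\int_0^\infty q_0^p$. Let $q_L$ be any positive ground states, with $L\to\infty$. Testing the quotient with cutoffs of $q_0$ gives
\[
\limsup\|q_L\|_*^2=\limsup\|q_L\|_p^p\le\mu_0 .
\]
The identity $\|q_L\|_*^2=\|q_L\|_p^p$ also gives $\max q_L^{p-2}\ge\delta$. Passing to a subsequential local limit around a maximum point, we obtain a positive $H^1$ solution $w$ with $\|w\|_p^p\le\mu_0$. It is defined on $\R$, on $\R_+$, or on the graph $\G_\infty$ in which the pendant has become a half-line.

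On $\R$ we would have $\|w\|_p^p=2\mu_0$. The graph $\G_\infty$ has at least two half-lines, so there $w$ would take every small positive value at least twice. Its decreasing rearrangement on $\R_+$ would then have a strictly smaller quotient \cite[Proposition~3.1]{AST}, forcing $\|w\|_p^p>\mu_0$. Only $\R_+$ remains. Thus $q_L\to q_0$ locally uniformly near the tip, and this limit exhausts $\|q_L\|_*$. Consequently,
\begin{equation}\label{conv}
q_L-q_0\mathbf 1_{[0,L]}\to0\quad\text{in }L^2(\G_L)\cap L^\infty(\G_L).
\end{equation}
This proves the last assertion.

We claim that $(C)$ holds with a constant independent of large $L$. Otherwise there are $u_L\perp q_L$ with $\|u_L\|_*=1$ and $\limsup\langle H_+u_L,u_L\rangle\le0$. Let $u\in H^1(\R_+)$ be a weak local limit of their restrictions to the pendant. By \eqref{conv},
\[
\int_0^\infty q_0u=0,\qquad \|u\|_*^2\le1\le(p-1)\int_0^\infty q_0^{p-2}|u|^2 .
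\]
The even extension of $u$ contradicts Weinstein's result, and the claim follows.

We also have $\langle H_+q_L,q_L\rangle=-(p-2)\|q_L\|_p^p\le-\kappa\|q_L\|_2^2$. By the min-max principle, the spectrum of $H_+$ avoids a fixed neighborhood of zero. If $\tilde q_L$ is another positive ground state, then \eqref{conv} shows that $(H_++R_L)(q_L-\tilde q_L)=0$ for a potential with $\|R_L\|_\infty\to0$. Hence $\tilde q_L=q_L$ for large $L$.
\end{proof}

\medskip\noindent\textbf{Proof of Corollary~\ref{CorG}.}
Fix $L\ge L_*$ for which Lemma~\ref{Pend} holds, and put $q=q_L$. By \cite[Theorem~1.1]{GRWY} and the uniqueness of $q$, every choice of Dirac ground states satisfies \eqref{fam} after multiplication by phases.

Put $s=1/c$ and $\tilde h=ch$, and write $F=(F_1,F_2)$. System \eqref{ode} becomes
\[
f'+(2m-s^2\delta)\tilde h+sF_2(f,s\tilde h)=0,\qquad
\tilde h'+\delta f-F_1(f,s\tilde h)=0 .
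\]
The left sides define a $C^1$ map of $s$ and of real $(f,\tilde h)\in Z$ into $L^2\times L^2$. Consider its derivative in $(f,\tilde h)$ at $s=0$ and $(f,\tilde h)=(q,-q'/(2m))$. Eliminating $\tilde h$ reduces it to $H_+:\mathcal H\to\mathcal H^*$, which is invertible by the proof of Lemma~\ref{Pend}. The implicit function theorem and Lemma~\ref{Prof} now show that, for large $c$, the Dirac ground state is unique up to phase and can be chosen continuous in $c$.

If (ii) holds, Theorem~\ref{ThmS} gives (i). If (ii) fails, $\G_L$ contains a trap or a loop. Every trap contains a nonterminal vertex, at which $q^{p-2}<\delta$. A positive constant solution satisfies $q^{p-2}=\delta$, so $q$ is not constant on the trap, and Theorem~\ref{ThmU}(a) applies. On a loop, $q''=2m(\delta-q^{p-2})q>0$. Hence $q'(0)\ne q'(\ell)$, and Theorem~\ref{ThmU}(b) applies. In both cases (i) fails, and the stated orbital instability holds.\hfill$\square$

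\end{document}
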